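\documentclass[fleqn,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{flushleft}
{\LARGE\bf On the classification of fully-nonlinear equations with links to 2nd-order fully-nonlinear equations}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract}: We classify the autonomous fully-nonlinear evolution equations of order $n\geq3$ that have a potential equation which is a Lie-Bäcklund symmetry of a fully-nonlinear second-order equation. For $n\geq 4$ there are none, even if arbitrary chains of potentialisations are allowed. For $n=3$ they form six explicit families, all of which are symmetry-integrable. We also prove that $u_t=a(u_{xx})/u_{xxx}^2$ is symmetry-integrable for every non-zero function $a$.

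\section{Introduction}

Euler and Euler \cite{links} showed that the fully-nonlinear third-order equations
\begin{gather}
\label{known}
u_t=\frac{u_{xx}^3(\lambda_1+\lambda_2u_{xx})^3}{u_{xxx}^2}
\qquad\mbox{and}\qquad
u_t=\frac{1}{u_{xxx}^2}
\end{gather}
have potential equations that lie in hierarchies of fully-nonlinear second-order equations. They found these links by testing the potentialisations \cite{pot} of the equations listed in \cite{rat}. They asked whether links of this kind give further fully-nonlinear symmetry-integrable equations of order three, and suggested using them to construct equations of higher order. We settle both points by a classification.

Consider a fully-nonlinear equation
\begin{gather}
\label{K}
u_t=K(u,u_x,\ldots,u_{nx}),\qquad \p^2K/\p u_{nx}^2\neq0,\qquad n\geq3.
\end{gather}
We call (\ref{K}) {\it linked} if there is a non-constant density $\Phi(u,u_x,\ldots,u_{mx})$, of any order $m$, such that $v_x=\Phi$ leads to a potential equation
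\begin{gather}
\label{G}
v_t=G(x,v_x,\ldots,v_{nx}),\qquad D_t\Phi=D_xG,
\end{gather}
which commutes with a fully-nonlinear second-order equation
\begin{gather}
\label{F}
v_\tau=F(x,v,v_x,v_{xx}).
\end{gather}
The passage from (\ref{K}) to (\ref{G}) is the zero-order potentialisation of \cite{pot}. We assume neither integrability nor the existence of a recursion operator.

Second-order equations with higher symmetries were classified up to contact transformations by Svinolupov \cite{Svin}; see \cite{EEP} for linearisable hierarchies. That classification does not say which fully-nonlinear equations have these flows as potential equations. The possible forms of an integrable third-order equation in $u_{xxx}$ are known \cite{MSS,HSS}. The classification in \cite{Her} does not cover equations rational in $u_{xxx}$, and the list of such equations in \cite{rat} rests on an Ansatz for the recursion operator. Further fully-nonlinear examples appear in \cite{semi}, among them $u_t=u_{5x}^{-2/3}$, so symmetry-integrability alone does not exclude higher orders. Our tools are the canonical densities of \cite{MSS}, used in the manner of Bilge \cite{Bilge}, and commuting differential operators \cite{BC}. The use of quadratic conservation laws of a linear equation to produce linearisable equations goes back at least to Calogero \cite{Cal}.

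The plan is the following. In Section 2 we exclude all orders $n\geq4$ (Proposition \ref{P1}) and find the forms of $G$ and $K$ for $n=3$ (Propositions \ref{P2} and \ref{P3}). Section 3 contains the classification (Proposition \ref{P4}). In Section 4 we prove that all the equations found are symmetry-integrable, that is, they have local Lie-Bäcklund symmetries of arbitrarily high order (Proposition \ref{P5}). Section 5 compares the results with the known equations and states their limits.

\section{On the conditions for a link}

All functions are complex-analytic, and we work locally near generic points. We write $K_*$ for the Fréchet derivative, $\dagger$ for the formal adjoint, and $f\equiv g$ if $f-g$ is a total derivative. The {\it rank} of $f$ is the lowest order of a function equivalent to $f$. A function of order $j\geq1$ has rank $j$ exactly when it is nonlinear in its highest derivative. The residue of a pseudo-differential operator is its coefficient of $D_x^{-1}$, and the residue of a commutator is a total derivative \cite{MSS}. For an equation of order $n$ we put
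\begin{gather}
\rho=(\p K/\p u_{nx})^{-1/n},\qquad R=\res K_*^{1/n}.
\end{gather}

\begin{proposition}
\label{P1}
Let $u_t=K(x,u,\ldots,u_{nx})$ be fully nonlinear with $n\geq4$. No finite chain of differential substitutions $w=\Phi(x,u,\ldots,u_{mx})$, each used in either direction, connects this equation with a symmetry of a second-order equation (\ref{F}), whether fully nonlinear or not. In particular, no multi-potentialisation does so.
\end{proposition}

\begin{proof}
A potentialisation is the chain $w=\Phi[u]$, $w=v_x$, so the last statement follows from the first. Consider the property
\begin{itemize}
\item[($*$)] $\rho$ depends on the dependent variable, and the rank of $R$ exceeds the order of $\rho$.
\end{itemize}

{\it The given equation has property} ($*$). Put $\p=\rho^{-1}D_x$ and $\ell=\p\ln\rho$, and write $K_*=\p^n+A_1\p^{n-1}+A_2\p^{n-2}+\cdots$. Extracting the root gives
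\begin{gather*}
nR=\rho\left(A_2-\tfrac{n-1}{2n}A_1^2-\tfrac{n-1}{2}\p A_1\right).
\end{gather*}
Since $\rho^{-n}D_x^n=(\p+(n-1)\ell)\cdots(\p+\ell)\p$, we have
\begin{gather*}
A_1=\ell\sum_{j<n}j+B_0,\qquad A_2=\ell^2\sum_{i<j<n}ij+\const\cdot\p\ell+B_1\ell+B_2,
\end{gather*}
with $B_0,B_1,B_2$ of order at most $n$. Hence $R\equiv-\frac{n^2-1}{24}\rho\ell^2+B_3\ell+B_4$, with $B_3,B_4$ of order at most $n$. As $\rho$ has order $n$, the rank of $R$ is $n+1$ (compare \cite{Bilge}).

{\it Substitutions preserve} ($*$) {\it in both directions.} If $w=\Phi[u]$ has order $m$ and $w_t=H$, then
$H_*=\Phi_*K_*\Phi_*^{-1}+(D_t\Phi_*)\Phi_*^{-1}$.
The last term has order at most zero, so it changes the $n$th root only at order $1-n$ and below. Thus the two equations have the same $\rho$ and equivalent $R$. On passing from $w$ to $u$, the order of $\rho$ grows by $m$. A positive rank also grows by $m$, while any other function acquires rank at most $m$. This proves the claim.

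{\it A symmetry $G$ of (\ref{F}) does not have property} ($*$). Commutativity gives
\begin{gather}
\label{comm}
D_\tau G_*-[F_*,G_*]=D_tF_*.
\end{gather}
The leading coefficient shows that $F_{v_{xx}}=\rho^{-2}$ after a scaling of $\tau$. For $\Lambda=G_*^{1/n}$ it follows that
\begin{gather*}
\Gamma:=D_\tau\Lambda-[F_*,\Lambda]=-\tfrac2n\rho^{n-4}(D_t\rho)D_x^{3-n}+\cdots.
\end{gather*}
The corresponding expression for $\Lambda^{-1}$ is $-\Lambda^{-1}\Gamma\Lambda^{-1}$, of order at most $1-n$. Taking its residue we get
\begin{gather}
\label{rho}
D_\tau\rho\equiv0\qquad\mbox{for all } n\geq3.
\end{gather}
Also $D_\tau R\equiv\res\Gamma$, which is $0$ for $n\geq5$ and $-\frac12D_t\rho$ for $n=4$. In both cases $D_\tau^2R\equiv0$.

On the other hand, let $f$ have order and rank $j\geq1$, and let $\rho$ have order at most $j$. One integration by parts gives
\begin{gather}
\label{rank}
D_\tau f\equiv-\frac{\p^2f}{\p v_{jx}^2}\,\rho^{-2}v_{(j+1)x}^2+(\mbox{terms affine in }v_{(j+1)x}),
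\end{gather}
so $D_\tau f$ has rank $j+1$. Under ($*$) this applies to $R$ and then to $D_\tau R$, which contradicts $D_\tau^2R\equiv0$.
\end{proof}

From now on (\ref{K}) is linked, so that $n=3$. Since $K$ and $\Phi$ do not contain $x$, the derivative $\p G/\p x=\mu$ is constant. The next statement belongs to the theory of \cite{Svin}. We derive it directly because only one symmetry is available to us.

\begin{proposition}
\label{P2}
There is a function $p$ of $v_x$, with inverse $v_x=V(p)$, such that
\begin{gather*}
\rho=p_x+\beta=D_xy,\qquad \beta=b_1+b_2V,\qquad y=p+b_1x+b_2v,
\end{gather*}
with constants $b_1,b_2$. After a scaling of $x$, one of the following contact transformations $v(x)\mapsto z(y)$ applies:
\begin{itemize}
\item[(a)] $\beta=0$, with $z=xV-v$, $\ z_y=xV_p$ and $z_t=-v_t$;
\item[(b)] $\beta=1$, with $z=v+\int V\,dp$, $\ z_y=V$ and $z_t=v_t$;
\item[(c)] $b_2\neq0$, with $z=x+\int dp/\beta$, $\ z_y=1/\beta$ and $z_t=-b_2v_t/\beta$.
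\end{itemize}
In (a), both (\ref{G}) and (\ref{F}) become linear, possibly inhomogeneous. In (b) and (c), equation (\ref{G}) becomes
\begin{gather}
\label{Burg}
z_t=z_{yyy}+3\epsilon z_yz_{yy}+\epsilon^2z_y^3+c_2(z_{yy}+\epsilon z_y^2)+c_1z_y+c_0+\mu y
\end{gather}
with constant coefficients, and $\mu=0$ in (c).
\end{proposition}

\begin{proof}
The function $\rho$ depends only on $v_x$ and $v_{xx}$, and it does depend on $v_{xx}$. By (\ref{rho}) and (\ref{rank}) it is affine in $v_{xx}$. Hence $\rho=p_x+\beta(p)$ and $F=-V_p/\rho+C(x,v,p)$. Write $\beta=b(v_x)$. Then $0\equiv D_\tau\rho\equiv-b''v_{xx}F$, where $v_{xx}=V_p(\rho-\beta)$. The only term nonlinear in $v_{xx}$ is $-b''\beta V_p^2/\rho$, so $b''=0$.

The formulae in (a)--(c) follow by differentiation. The transformations multiply the leading coefficient of a flow of order $j$ by $(D_xy)^j$. We therefore obtain commuting equations
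\begin{gather*}
z_\tau=z_{yy}+f(y,z,z_y),\qquad z_t=z_{yyy}+g(y,z,z_y,z_{yy}).
\end{gather*}
The coefficient of $D_y^3$ in (\ref{comm}) gives $g_{z_{yy}}=\frac32f_{z_y}+\const$. If we remove the constant by subtracting a multiple of the first flow from the second, the coefficient of $D_y^2$ gives
\begin{gather}
\label{f1}
\tfrac32D_\tau f_{z_y}=D_y\left(2g_{z_y}-3f_z-\tfrac32D_yf_{z_y}-\tfrac34f_{z_y}^2\right).
\end{gather}
By (\ref{rank}), $f_{z_y}$ is affine in $z_y$.

We claim that both equations are linear if $f_{z_y}$ depends on $y$ only. Multiplying $z$ by a function of $y$, we may assume $f_{z_y}=0$. Then (\ref{f1}) gives $g=(\frac32f_z+\const)z_y+g_0(y,z)$. The terms in $z_y^3$ of $z_{t\tau}=z_{\tau t}$ give $f_{zzz}=0$. The coefficient of $D_y$ in (\ref{comm}) gives $0\equiv D_\tau f_z=f_{zz}(z_{yy}+f)$. The Euler operator turns this into $f_{zzyy}+f_{zz}f_z=0$, whence $f_{zz}=0$. The terms in $z_y^2$ now give $\p_z^2g_0=0$, and the claim follows.

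In (a), $g_{z_{yy}}$ is a function of $y,x_y,x_{yy}$ and $f_{z_y}$ is a function of $y,z,x$. Both therefore depend on $y$ only, and the claim applies.

In (b) and (c), $g$ depends on $y$ and $z$ only through the term $\mu x$ of $G$. Hence $f_{z_y}=2\epsilon z_y+\const$ with constant $\epsilon$. The claim applies to the variable
\begin{gather}
\label{psi}
\psi=(e^{\epsilon z}-1)/\epsilon\qquad(\psi=z\ \mbox{ if }\epsilon=0).
\end{gather}
This gives the form (\ref{Burg}) with coefficients $c_2(y)$, $c_1(y)$ and a last term depending on $y,z$. Finally, $g-\mu y$ in (b) and $g+\mu b_2zz_y$ in (c) are free of $y$ and $z$. This forces the stated form, and $\mu=0$ in (c).
\end{proof}

\begin{proposition}
\label{P3}
A transformation $u\mapsto U(u+\gamma x)$ brings a linked equation to one of the forms
\begin{itemize}
\item[(A)] $u_t=\kappa+\lambda u+\nu u_x$, \ with \ $u_{xx}+ku_x+k_0u=P(p)$,
\item[(B)] $u_t=u_x\kappa+\lambda u+c$, \ with \ $u_{xx}/u_x=P(p)$,
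\end{itemize}
where $\kappa=-P_p/(2\rho^2)+\Theta(p)$, $P_p\neq0$, and $k,k_0,\lambda,\nu,c$ are constants.
\end{proposition}

\begin{proof}
Since $\rho=p_x+\beta$ has order three in $u$, the function $p$ has order two. So $u_{xx}=W(u,u_x,p)$, and $u,u_x,p,\rho,\rho_x,\ldots$ are coordinates. From $K_{u_{xxx}}=\rho^{-3}$ we get $K=-W_p/(2\rho^2)+C(u,u_x,p)$. The equation for $p$ is
\begin{gather*}
W_p\,p_t=(D_x^2-W_{u_x}D_x-W_u)K.
\end{gather*}
On functions of $u,u_x,p$ we have $D_x=\rho\,\p_p+\mathcal B$, with $\mathcal B=u_x\p_u+W\p_{u_x}-\beta\p_p$. The coefficients of $\rho_x\rho^{-2}$, $\rho_x\rho^{-3}$, $\rho^{-2}$ and $\rho_x$ in $p_t$ are
\begin{gather*}
\frac{3W_{pp}}{2W_p},\qquad
\frac{2\mathcal BW_p}{W_p}-W_{u_x},\qquad
-\frac{(\mathcal B^2-W_{u_x}\mathcal B-W_u)W_p}{2W_p},\qquad
\frac{C_p}{W_p}.
\end{gather*}
By (\ref{G}), each depends on $p$ only. The first gives $W=P(p)W_1(u,u_x)+W_0(u,u_x)$. The second then shows that
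\begin{gather*}
\p_{u_x}W_1\qquad\mbox{and}\qquad
2\,(u_x\p_uW_1+W_0\,\p_{u_x}W_1)/W_1-\p_{u_x}W_0
\end{gather*}
are constant. After a change $u\mapsto U(u)$ and a scaling of $P$, either $W_1=1$ or $W_1=u_x+\gamma$.

If $W_1=1$, then $W=P-ku_x+e(u)$. The third coefficient is $\frac12e_u$ plus a function of $p$, so $e$ is affine. This is the relation in (A).

If $W_1=u_x+\gamma$, then $W=PW_1+e(u)W_1^2$ after a shift of $P$. The third coefficient is $\frac12\gamma e_uW_1$ plus a function of $p$, so $\gamma e_u=0$. The transformation $u\mapsto U(u+\gamma x)$ with $U''=-eU'$ gives the relation in (B).

By the fourth coefficient, the equation is now $u_t=\kappa+K_0(u,u_x)$ in (A) and $u_t=u_x\kappa+K_0(x,u,u_x)$ in (B). The contribution of $K_0$ to $P_t$ must depend on $P$ and $P_x$ only. Its coefficient of $P_x$ is $\p K_0/\p u_x$, so $K_0=\nu u_x+e(x,u)$. The contribution of $e$ is
\begin{gather*}
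e_{uu}u_x^2+e_u(P-k_0u)+k_0e\ \ \mbox{in (A)},\qquad
e_{uu}u_x+2e_{xu}+(e_{xx}-Pe_x)/u_x\ \ \mbox{in (B)}.
\end{gather*}
Hence $e=\lambda u+c$. We absorb $c$ into $\Theta$ in (A), and $\nu$ in (B).
\end{proof}

In form (A) the function $P$ satisfies
\begin{gather}
\label{Pt}
P_t=\mathcal N\kappa+\lambda P+\nu P_x,\qquad \mathcal N=D_x^2+D_x\circ k+k_0.
\end{gather}
In form (B) the same equation holds with $k=P$, $k_0=0$ and the last two terms omitted.

\section{The fully-nonlinear third-order equations that are linked to second-order equations}

\begin{proposition}
\label{P4}
Every linked equation (\ref{K}) has order three and is mapped to one of the following equations by a transformation $u\mapsto U(u+\gamma x)$ and scalings of $x$ and $t$. Conversely, each of these equations is linked. Parameters are arbitrary constants unless restricted.

\head{Case 1:} With $P=u_{xx}$ and $s=s(P)\neq0$,
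\begin{gather}
\label{C1}
\boxed{u_t=-\frac{s^3}{2u_{xxx}^2}+\lambda u+\nu u_x+c}
\end{gather}
Here
\begin{gather}
\label{q}
q=-\frac12s\,s_{PP}-\frac18s_P^2-\frac{\lambda P}{2s},\qquad\mbox{as a function of }\ y=\int\frac{dP}{s},
\end{gather}
either satisfies the stationary Korteweg-de Vries equation
\begin{gather}
\label{1a}
q_{yyy}+8qq_y=0,
\end{gather}
or, up to a shift of $y$ and with $S=\sinh(\eta y)/\eta$ ($S=y$ if $\eta=0$), is given by
\begin{gather}
\label{1b}
q=\tfrac32D_y^2\ln\left(\delta SS_y-\tfrac12\delta^2S^2-1\right)-\tfrac12\eta^2-\tfrac38\delta^2,\qquad
\lambda=\tfrac12\delta(\delta^2-4\eta^2)\neq0.
\end{gather}

\head{Case 2:} With $P=u_{xx}+(\alpha_1+\alpha_2)u_x+\alpha_1\alpha_2u$, $\ \sigma=2\alpha_2-\alpha_1$ and $s=\sigma P+s_0\neq0$,
\begin{gather*}
\boxed{u_t=-\frac{s^3}{2(P_x+s)^2}+T\sigma u+\nu u_x+c}
\end{gather*}
where $\alpha_1\alpha_2c=Ts_0$ and $(\alpha_1-\alpha_2)(2T-\alpha_1\alpha_2)=0$.

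\head{Case 3:} With $P=u_{xx}/u_x$ and $s=s_0-\frac12P^2$,
\begin{gather*}
\boxed{u_t=-\frac{u_xs^3}{2(P_x+s)^2}+\lambda u+\nu u_x+c}
\end{gather*}

\head{Case 4:} With $\beta=u_{xx}+2\epsilon u_x+l$ and $Y=\epsilon+B\beta^2\neq0$,
\begin{gather*}
\boxed{u_t=-\frac{Y^3}{2(\beta_x+\beta Y)^2}+\nu u_x+c}
\end{gather*}

\head{Case 5:} With $P=u_{xx}+3u_x+2u$ and $\beta$ defined by $P=\int_0^\beta 2b^2(1-Bb^2)^{-1}db$,
\begin{gather*}
\boxed{u_t=\frac12-\frac{\beta^6}{2(P_x+\beta^3)^2}+\nu u_x}
\end{gather*}

\head{Case 6:} With $\beta=u_{xx}/u_x-2\epsilon$ and $Y=\epsilon+\beta+B\beta^2$,
\begin{gather*}
\boxed{u_t=-\frac{u_xY^3}{2(\beta_x+\beta Y)^2}+\lambda u+\nu u_x+c}
\end{gather*}
\end{proposition}

For Case 1 we need a result on commuting operators. In it, $D=D_y$ and primes denote $y$-derivatives.

\begin{lemma}
\label{L}
Let $L=D^3+2qD+q'+\theta$ with constant $\theta=\lambda/2$. There is a factorisation $L=\mathcal TX$, with $\mathcal T=D-h$, such that $\tilde L=X\mathcal T$ commutes with a second-order operator, if and only if (\ref{1a}) or (\ref{1b}) holds.
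\end{lemma}

\begin{proof}
Computing the commutator shows that $D^3+2\tilde qD+\tilde q'+\tilde\theta$ commutes with a second-order operator exactly when, for some constant $\delta$,
\begin{gather}
\label{Bous}
\tilde\theta'=-\delta\tilde q',\qquad \tilde q'''+8\tilde q\tilde q'+3\delta^2\tilde q'=0.
\end{gather}
The second-order operator is then $\tilde M=D^2+\delta D+\frac43\tilde q$. For $L$ itself, (\ref{Bous}) reduces to (\ref{1a}).

Write $h=g'/g$ and $X=D\circ(D+h)+A$. Expanding $\mathcal TX$ and $X\mathcal T$ gives
\begin{gather}
\label{fac}
A=2\tilde q+h'+h^2,\qquad \theta=\tfrac12A'-hA,\qquad
\tilde\theta=\theta+\tilde q'-\tfrac32A',\qquad q=\tilde q+\tfrac32h'.
\end{gather}
Differentiating the second relation twice and using the first, we get
\begin{gather}
\label{A3}
A'''=6AA'-8\tilde qA'-4\tilde q'A.
\end{gather}

Suppose that (\ref{Bous}) holds. If $g$ is an eigenfunction of $\tilde M$, then $\mathcal T\tilde M\mathcal T^{-1}$ is a differential operator that commutes with $L$, so (\ref{1a}) holds. This happens when $\tilde q$ is constant. Indeed, we may then take $\delta=0$; we have $A''=0$, so $A$ is constant by (\ref{A3}), and so is $g''/g$.

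Let $\tilde q$ be non-constant. After a shift of $y$ we have $\tilde q=-\frac32\wp(y)-\frac38\delta^2$, where the Weierstrass function may be degenerate. By (\ref{Bous}) and (\ref{fac}), $A=\frac23\tilde q+C+O$, where $C$ is constant and $O$ is odd and meromorphic, with $O'=\frac23\delta\tilde q+\const$. The odd and even parts of (\ref{A3}) are
\begin{gather}
\label{parts}
3OO'=-\delta^2\tilde q',\qquad O'''=(6C-4\tilde q)O'.
\end{gather}
If $\delta=0$, then $O=0$ and $\tilde Mg=Cg$, so (\ref{1a}) holds again.

If $\delta\neq0$, then $\zeta=O/\delta$ satisfies $\zeta'+\zeta^2=\eta^2$ for a constant $\eta$ and has a pole at $0$. Hence $\zeta=S'/S$ and $\zeta'''=(4\eta^2-6\zeta')\zeta'$. Now (\ref{Bous}) and (\ref{parts}) give
\begin{gather}
\label{sol}
\tilde q=\tfrac32\zeta'-\tfrac12\eta^2-\tfrac38\delta^2,\qquad
A=\zeta'+\delta\zeta-\tfrac12\delta^2=S^{-2}\left(\delta SS'-\tfrac12\delta^2S^2-1\right).
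\end{gather}
Eliminating $h$ from the first two relations in (\ref{fac}) gives $4\theta^2=4A^2(A-2\tilde q)-2AA''+A'^2$. So these relations have at most two solutions $(h,\theta)$, namely
\begin{gather*}
h=-\zeta-\tfrac12\delta,\quad \theta=\delta(\eta^2-\tfrac14\delta^2)
\qquad\mbox{and}\qquad
h=A'/A+\zeta+\tfrac12\delta,\quad \theta=-\delta(\eta^2-\tfrac14\delta^2).
\end{gather*}
The first gives a constant $q$. The second gives (\ref{1b}), unless $\theta=0$, when it coincides with the first.

Conversely, under (\ref{1b}) the functions (\ref{sol}) and the second $h$ satisfy (\ref{fac}) and (\ref{Bous}). Under (\ref{1a}), the operator $L^\dagger$ commutes with the self-adjoint operator $M=D^2+\frac43q$. Choose $b\neq0$ with $L^\dagger b=0$ and $Mb=eb$, and put $h=-b'/b$. Then $L=\mathcal TX$ and $M-e=\mathcal TX_1$, and $X\mathcal T$ commutes with $X_1\mathcal T$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{P4}.}
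By Proposition \ref{P1} we have $n=3$. We compare (\ref{Pt}) with the equation for $p$ that follows from Proposition \ref{P2}.

\head{Part I: $\beta=0$.} Here $y=p$. Put $s=P_y$ and regard $x$ as a function of $y$ and $t$. Then $\kappa=-\frac12sx_y^2+\Theta$, and (\ref{Pt}) becomes
\begin{gather*}
s\,x_t=-D_y(\kappa_x+k\kappa)-(k_0\kappa+\lambda P)x_y-\nu s,\qquad
\kappa_x=-sx_{yy}-\tfrac12s_yx_y+\Theta_y/x_y,
\end{gather*}
where the terms with $\lambda$ and $\nu$ are absent in form (B). This equation must be linear, since $x=z_y/V_p$. The terms in $x_{yy}/x_y^2$, $x_yx_{yy}$ and $x_y^3$ give $\Theta_y=k=k_0=0$. So we have form (A), and the equation is (\ref{C1}).

For any function $s$, put $f=s^{1/2}$. The equation for $x$ then reads
\begin{gather}
\label{lin}
(fx)_t=L(fx)-\nu f,\qquad L=D_y^3+2qD_y+q_y+\tfrac12\lambda,\qquad Lf=0.
\end{gather}
Here $2qf^2=f_y^2-2ff_{yy}-\lambda P$, which is (\ref{q}).

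Put $g=f/V_p$, $\ \chi=gz$ and $\mathcal T=D_y-g_y/g$, so that $fx=\mathcal T\chi$. By Proposition \ref{P2}, $\chi_t=\tilde L\chi+e_1(y)$, where $\tilde L$ commutes with a second-order operator. Since $G$ is free of $v$, we have $\tilde Lg=0$. Thus $\tilde L=X\mathcal T$ and $L=\mathcal TX$. Lemma \ref{L} gives (\ref{1a}) or (\ref{1b}).

Conversely, take the factorisation of Lemma \ref{L}. Put $V=\int (f/g)\,dy$ and $\chi=g(xV-v)$, and define $G$ and $F$ by
\begin{gather}
\label{GF1}
\chi_t=\tilde L\chi-\nu gV,\qquad \chi_\tau=\tilde M\chi+e(y),\qquad\mbox{where }\ \tilde Le=-\nu\tilde M(gV).
\end{gather}
These flows commute. The first is free of $v$ and implies (\ref{lin}), so it is the potential equation for $v_x=V$. The second is fully nonlinear, because $F_{v_{xx}}=V_p^2/v_{xx}^2$.

\head{Part II: $\beta\neq0$.} Put $r=\int dp/\beta$ and $\xi=x+r$, so that $\xi=y$ in (b) and $\xi=z$ in (c). We regard $r$ as a function of $\xi$ and $t$. Primes now denote $d/dr$, and $r_j=\p^jr/\p\xi^j$.

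Put $w=z_y$. Differentiating (\ref{Burg}) gives
\begin{gather*}
\beta^3\Omega_t=\Omega_{\xi\xi\xi}+(E\Omega_\xi)_\xi+J\Omega_\xi+\mu,
\end{gather*}
where
\begin{align*}
&\mbox{in (b):}&&\Omega=V,&&E=3\epsilon V+c_2,&&J=\tfrac13(E^2-c_2^2)+c_1,\\
&\mbox{in (c):}&&\Omega=\tfrac12w^2=\tfrac12\beta^{-2},&&E=3\epsilon+c_2\beta,&&J=2\epsilon^2+c_2\epsilon\beta-c_0\beta^3.
\end{align*}
With $\omega=\Omega''/\Omega'$ this is
\begin{gather}
\label{rG}
\beta^3r_t=r_3+3\omega r_1r_2+Er_2+(\omega'+\omega^2)r_1^3+(E\omega+E')r_1^2+Jr_1+\mu/\Omega'.
\end{gather}

Next put $a=P'/\beta^3$, $\ \sigma=a'/a$ and $\varphi=x_\xi=1-r_1=P'/(P_x+P')$. Then
\begin{gather*}
\kappa=-\tfrac12a\varphi^2+\Theta,\qquad \kappa_x=ar_2-\tfrac12a'r_1\varphi+\Theta'r_1/\varphi,
\end{gather*}
and (\ref{Pt}) becomes $P'r_t=D_\xi(\kappa_x+k\kappa)+(k_0\kappa+\lambda P)\varphi+\nu P'r_1$, again without $\lambda$ and $\nu$ in form (B). As (\ref{rG}) is polynomial in $r_1$, the function $\Theta$ is constant. Put $N=k'+k\sigma$, and put $T=(k_0\Theta+\lambda P)/a$ in (A) and $T=0$ in (B). We obtain
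\begin{gather}
\beta^3r_t=r_3+(2\sigma-k)r_1r_2+(k-\tfrac12\sigma)r_2-\tfrac12(\sigma'+\sigma^2)r_1^2\varphi\nonumber\\
\label{rK}
\qquad\qquad-\tfrac12Nr_1\varphi^2-\tfrac12k_0\varphi^3+T\varphi+\const\cdot\beta^3r_1.
\end{gather}

The last term of (\ref{rK}) is matched by the choice of $c_1$ in (b) and of $c_0$ in (c). Equations (\ref{rG}) and (\ref{rK}) therefore coincide exactly when
\begin{subequations}
\label{sys}
\begin{gather}
\label{sa}
3\omega=2\sigma-k,\qquad E=k-\tfrac12\sigma,\\
\label{sb}
9k_0=(2k-\sigma)(k+\sigma),\qquad (k+\sigma)'=0,\\
\label{sc}
T=\tfrac12k_0+\mu/\Omega',\qquad J=\tfrac32k_0-\tfrac12N-T+\const\cdot\beta^3.
\end{gather}
\end{subequations}
The three lines come from the coefficients of $r_1r_2$ and $r_2$, of $r_1^2$ and $r_1^3$, and of $1$ and $r_1$, respectively.

In form (A), $\sigma$ is constant by (\ref{sb}). With $\alpha_1=(2k-\sigma)/3$ and $\alpha_2=(k+\sigma)/3$, conditions (\ref{sa}) and (\ref{sb}) read
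\begin{gather*}
k=\alpha_1+\alpha_2,\quad k_0=\alpha_1\alpha_2,\quad \sigma=2\alpha_2-\alpha_1,\quad \omega=\alpha_2-\alpha_1,\quad E=\tfrac32\alpha_1.
\end{gather*}
In form (B), $k=P$ is not constant and $k_0=0$. So the conditions give $\sigma=\omega=-P$, $\ E=\frac32P$ and $\mu=0$. Four subcases remain.

\head{Subcase (A,b):} Since $E$ is constant, $\epsilon=0$. Then $J$ is constant, and so is $T$. Moreover $a=P'=\sigma P+s_0$, so $\lambda=T\sigma$ and $k_0\Theta=Ts_0$. The first equation in (\ref{sc}) has a constant solution $\mu$ exactly when $\omega=0$ or $2T=k_0$. This is Case 2.

\head{Subcase (A,c):} Here $c_2=0$, $\alpha_1=2\epsilon$ and $2T=k_0$. The condition on $J$ reduces to $\alpha_2\sigma=0$.

Suppose $\alpha_2=0$. Then $\lambda=0$ and $\sigma=\omega=-2\epsilon$. Thus $a$ is proportional to $\Omega'=-\beta'/\beta^3$, and $P'$ is proportional to $\beta'$. After a scaling of $u$ we have $\beta=P+l$. From $da/d\beta=-2\epsilon/\beta^3$ we get $a=Y/\beta^2$ and $\beta'=\beta Y$, with $Y=\epsilon+B\beta^2$. This is Case 4.

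Suppose $\sigma=0\neq\alpha_2$. Scale $x$ and $u$ so that $\alpha_2=\epsilon=1$ and $a=1$. Then $\lambda=0$, $\Theta=\frac12$ and $\omega=-1$. The last relation integrates to $\beta'=\beta Y$, with $Y=\frac12(1-B\beta^2)$. As $P'=\beta^3$, a shift of $u$ gives Case 5.

\head{Subcase (B,b):} Here $a=P'$ and $da/dP=-P$, so $a=s_0-\frac12P^2$. This is Case 3. All of (\ref{sys}) holds with $V=P$, $\epsilon=\frac12$ and $c_2=0$.

\head{Subcase (B,c):} We have $P=2\epsilon+\frac23c_2\beta$, and a scaling of $t$ makes $c_2=\frac32$. From $da/d\beta=-P/\beta^3$ we get $a=Y/\beta^2$ and $\beta'=\beta Y$, with $Y=\epsilon+\beta+B\beta^2$. This is Case 6. All of (\ref{sys}) holds, because $\Omega'=-a$ and $-\frac12N=2\epsilon^2+\frac32\epsilon\beta-\frac12B\beta^3$.

\medskip
Conversely, in each of Cases 2--6 the system (\ref{sys}) is satisfied, so (\ref{Burg}) defines a potential equation. Since $\epsilon\mu=0$, equation (\ref{Burg}) is linear with constant coefficients in the variable (\ref{psi}), apart from an inhomogeneous term affine in $y$. It therefore commutes with $\psi_\tau=\psi_{yy}$. In terms of $v$, with $Y=V_p$ written as a function of $v_x$, this flow is
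\begin{gather}
\label{Fb}
v_\tau=\frac{Yv_{xx}}{v_{xx}+Y}+\epsilon v_x^2\qquad\mbox{in Cases 2 and 3},\\
\label{Fc}
v_\tau=\frac{Yv_{xx}}{v_x(v_{xx}+v_xY)}-\frac{\epsilon}{v_x}\qquad\mbox{in Cases 4, 5 and 6}.
\end{gather}
In Case 2, $v_x=\int_0^r e^{\omega r}dr$ with $r=\int dP/s$, and $Y=1+\omega v_x$, $\epsilon=0$. In Case 3, $v_x=P$, $Y=s_0-\frac12v_x^2$ and $\epsilon=\frac12$. In Cases 4--6, $v_x=\beta$ and $Y$ is as above. Both (\ref{Fb}) and (\ref{Fc}) are fully nonlinear.
\qed

\medskip
We illustrate the result with three examples.

\head{Example 1:} Case 1 can be given in parametric form. Take any $q$ from (\ref{1a}) or (\ref{1b}) and any $f\neq0$ with $Lf=0$. Put $s=f^2$ and $P=\int f^2dy$, subject to $\lambda P=f_y^2-2ff_{yy}-2qf^2$. For $\lambda\neq0$ this condition fixes the constant of integration, and for $\lambda=0$ it is one quadratic condition on $f$. The generic solution of (\ref{1a}) is the elliptic function $q=-\frac32\wp(y)$. The equations (\ref{known}) are special cases, in which $\lambda=0$ and $s$ is a polynomial of degree at most two.

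\head{Example 2:} For $s=P^{j/3}$ with $j\neq3$ and $\lambda=0$ we have $q=-j(5j-12)/[8(j-3)^2y^2]$, while $q$ is constant for $j=3$. So (\ref{1a}) holds exactly for $j=0,\ 12/5,\ 18/7,\ 3,\ 6$. Up to scalings, (\ref{GF1}) with $g=1$ and $g=y$, respectively, gives the links
\begin{gather*}
u_t=\frac{u_{xx}^{12/5}}{u_{xxx}^2},\qquad v_x=u_{xx}^{3/5},\qquad v_\tau=\frac{3v_x^{4/3}}{v_{xx}}+2xv_x^{1/3},\\
u_t=\frac{u_{xx}^{18/7}}{u_{xxx}^2},\qquad v_x=u_{xx}^{3/7},\qquad v_\tau=\frac{3v_x^{4/3}}{v_{xx}}+4xv_x^{1/3}.
\end{gather*}

\head{Example 3:} Case 5 with $B=\nu=0$ is, up to scalings, the link
\begin{gather*}
u_t=1-\frac{9(u_{xx}+3u_x+2u)^2}{(2u_{xxx}+9u_{xx}+13u_x+6u)^2},\\
v_x=(u_{xx}+3u_x+2u)^{1/3},\qquad v_\tau=\frac{1}{2v_{xx}+v_x}+\frac1{v_x}.
\end{gather*}

\section{On the symmetry-integrability of the linked equations}

A symmetry of a potential equation need not give a local symmetry of the original equation, so the next statement requires a proof.

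\begin{proposition}
\label{P5}
\begin{enumerate}
\item For every function $s\neq0$, without conditions (\ref{1a}) and (\ref{1b}), equation (\ref{C1}) has local Lie-Bäcklund symmetries of the orders $6j+3$, $j=1,2,\ldots$.
\item All equations in Cases 2--6 are symmetry-integrable.
\end{enumerate}
Hence every linked equation is symmetry-integrable.
\end{proposition}

\begin{proof}
{\it Statement 1.} Equation (\ref{lin}) holds for every $s$. The operator $L_0=L-\lambda/2$ is skew-adjoint. Hence $Q_j=L^\dagger L_0^{2j-1}L$ commutes with $L$, and $Q_jf=0$. So the flow $(fx)_{t_j}=Q_j(fx)$ commutes with (\ref{lin}).

Since $Lf=0$, we can write $L\circ f=\mathcal A\circ D_y$. The flow is then
\begin{gather*}
s\,x_{t_j}=-D_y\mathcal Q_j\phi,\qquad \mathcal Q_j=\mathcal A^\dagger L_0^{2j-1}\mathcal A,\qquad \phi=x_y=s/u_{xxx}.
\end{gather*}
The operator $\mathcal Q_j$ is skew-adjoint of order $6j+1$. Therefore $\phi\,\mathcal Q_j\phi=D_y\mathcal E_j$, where $\mathcal E_j$ is a quadratic form in $\phi$ and its $y$-derivatives, with coefficients depending on $y$. As $D_y=\phi D_x$, we obtain $P_{t_j}=-s\,x_{t_j}/\phi=D_x^2\mathcal E_j$ at fixed $x$. Thus the flow is induced by the local equation $u_{t_j}=\mathcal E_j$, which has order $6j+3$.

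The commutator of this equation with (\ref{C1}) is free of $x$ and is annihilated by $D_x^2$, so it is a constant. The terms $\nu u_x+c$ do not contribute to it. Without them, both flows are invariant under $(x,u)\mapsto(\alpha x,\alpha^2u)$, whereas a non-zero constant flow is not. So the commutator vanishes.

\medskip
{\it Statement 2.} We first express in the variable (\ref{psi}) the densities from which $u$ is recovered.

In form (A) these are $e(x)P\,dx$, where $\mathcal N^\dagger e=0$. Up to an exact form, such a density is determined by its differential $e(x)P'\,dr\wedge d\xi$. Recall that $P'=a\beta^3$, $\ a\propto e^{\sigma r}$, $\ \Omega'\propto e^{\omega r}$ and $\sigma=\alpha_2+\omega=\alpha_1+2\omega$. For $e=e^{\alpha_2x}$, for $e=e^{\alpha_1x}$ and, if $\omega=0$, for $e=xe^{\alpha_1x}$, the differential is therefore a constant multiple of $\beta^3d\Omega\wedge d\xi$ times
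\begin{gather*}
e^{\alpha_2\xi},\qquad e^{\alpha_1\xi}\,\Omega',\qquad e^{\alpha_1\xi}(\xi-r),
\end{gather*}
respectively. Here $\Omega'$, and $r$ if $\omega=0$, are affine in $\Omega$. Modulo total derivatives, the densities with respect to $dy$ are thus combinations of
\begin{align*}
&\mbox{Case 2:}&& e^{\alpha_2y}\psi_y,\quad e^{\alpha_1y}\psi_y,\quad ye^{\alpha_1y}\psi_y,\quad e^{\alpha_1y}\psi_y^2;\\
&\mbox{Cases 4 and 5:}&& \psi,\quad \psi^2,\quad \psi_y^2.
\end{align*}
For the second line we used $\alpha_1=2\epsilon$, $\ \alpha_2\in\{0,\epsilon\}$, $\ d\xi=z_y\,dy$ and $e^{\epsilon z}=1+\epsilon\psi$.

In form (B) we use the density $\mathcal U\,dx$, where $\mathcal U=a\,e^z$ in Case 3 and $\mathcal U=a\,e^{y+2\epsilon z}$ in Case 6. Since $\sigma=-P$, we have $D_x\mathcal U=P\mathcal U$. With $\Psi=1+\epsilon\psi$, one finds
\begin{align*}
&\mbox{Case 3:}&& \mathcal U\,dx=(s_0\Psi^2-2\Psi\Psi_{yy})\,dy;\\
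&\mbox{Case 6:}&& \mathcal U\,dx=e^y(\psi_y\psi_{yy}+\psi_y^2+B\Psi\psi_y)\,dy.
\end{align*}

In every case the quadratic part of the densities is $e^{\gamma y}$ times a quadratic form with constant coefficients, for a single constant $\gamma$. The linear part has exponential polynomials as coefficients. Consider the flows
\begin{gather*}
\psi_{\tilde t}=Q(D_y+\gamma/2)\,\psi,\qquad Q\ \mbox{an odd polynomial}.
\end{gather*}
They conserve the quadratic parts, because $e^{\gamma y/2}\psi$ evolves by a skew-adjoint operator with constant coefficients. Finitely many linear conditions on $Q$ ensure that they also conserve the linear parts and that $Q(D_y+\gamma/2)$ is divisible by $D_y^2$. Such a flow commutes with (\ref{Burg}) and with translations of $y$ and $z$. It therefore induces an autonomous equation for $P$ that commutes with (\ref{Pt}).

The conservation laws imply that $P_{\tilde t}=\mathcal N\tilde\kappa$, where $\tilde\kappa$ is a local function of $x,v,v_x,\ldots$ that depends linearly on $Q$. In form (A) this follows from the two fluxes by variation of constants. In form (B) we define $\tilde\kappa$ by $D_{\tilde t}\,\mathcal U=D_x(\mathcal U\tilde\kappa)$.

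The partial derivatives $\p_x\tilde\kappa$ and $\p_v\tilde\kappa$ lie in the kernel of $\mathcal N$, which has dimension at most two. After at most four more linear conditions on $Q$ they vanish, and $\tilde\kappa$ is a local function of $u$. Put $\tilde K=\tilde\kappa$ in form (A) and $\tilde K=u_x\tilde\kappa$ in form (B). The commutator of $K$ and $\tilde K$ lies in the kernel of the second-order operator $P_*$, so it vanishes after at most two further linear conditions. An infinite-dimensional space of polynomials $Q$ remains, and $\tilde K$ has order $\deg Q$.
\end{proof}

\section{Concluding remarks}

Links to second-order equations give no fully-nonlinear equation of order above three, while at order three they give the six families of Proposition \ref{P4}. The second-order equations (\ref{Fb}) and (\ref{Fc}) satisfy the condition in item 4 of Proposition 2 of \cite{links}, with $F_1=Y^2$, so that result supplies their recursion operators. In Case 1 the second-order equation may contain $x$; by (\ref{GF1}), $\p F/\p x=-\tilde M(gV)/g$.

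The equations found are not merely the known ones in other variables. Under time-independent contact transformations and scalings of $t$, the form $\rho\,dx$ is invariant up to a constant factor. It is a total differential for (\ref{known}) and for all equations (\ref{C1}). In Case 5, however, $\rho\equiv\beta$ has rank two, so Case 5 is equivalent to none of them. Furthermore, a transformation between two equations (\ref{C1}) preserves $dy$. It is therefore a contact symmetry of $u_{xxx}=0$, and by a classical result of Lie these symmetries form a ten-dimensional group. Each equivalence class thus contains only a finite-parameter family of functions $s$. So the symmetry-integrable equations (\ref{C1}) depend essentially on an arbitrary function, whereas those in \cite{rat} depend on finitely many constants.

Proposition \ref{P1} covers arbitrary chains of substitutions. Proposition \ref{P4} concerns one potentialisation with a density of any order. This includes every chain of zero-order potentialisations with autonomous densities in which no later density contains an undifferentiated potential. We have not classified more general chains at order three, nor links to quasilinear second-order equations. The six cases also overlap: for example, $u_t=u_{xx}^3/u_{xxx}^2$ occurs in both Case 1 and Case 6. We have not determined all contact equivalences between them.

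\end{document}
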